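\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{result*}{Result}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\hol}{hol}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}

\title[Vanishing geodesic distance on the Virasoro-Bott groups]
{Vanishing geodesic distance for translation invariant metrics on the Virasoro-Bott groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A translation invariant function space norm on vector fields induces a right invariant metric on the Virasoro-Bott group. We prove that its geodesic distance vanishes if and only if the norm does not dominate the supremum norm. For metrics given by a Fourier multiplier we find all pairs of points at distance zero. In particular, the $H^s$-distance vanishes for $s\le\frac12$, vanishes exactly along the center for $\frac12<s<\frac32$, and separates points for $s\ge\frac32$.
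\end{abstract}

\maketitle

\section{Introduction}

The right invariant $L^2$-metric on the Virasoro-Bott group leads to the Korteweg-de Vries equation \cite{OK87}, and the $H^1$-metric leads to the Camassa-Holm equation \cite{Mis98}. Michor and Mumford \cite{MM05} discovered that the $L^2$-metric on a diffeomorphism group has vanishing geodesic distance. Bauer, Bruveris, Harms and Michor \cite{BBHM12} proved the same for the Virasoro-Bott groups. Without the central extension the Sobolev scale is now understood: in dimension one the $H^s$-distance vanishes exactly for $s\le\frac12$ \cite{BBHM13,BHP20}; see \cite{JM19} for $W^{s,p}$ and for higher dimensions. Whether this carries over to the Virasoro-Bott groups was asked at the end of \cite{BBHM13}, and we have found no answer in the literature for $0<s\le\frac12$. It does carry over, and the center brings a second threshold.

\begin{result*}
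On the Virasoro-Bott groups over $\R$ and $S^1$, the geodesic distance of the right invariant $H^s$-metric
\begin{enumerate}
\item vanishes identically if $s\le\frac12$;
\item equals the non-degenerate distance between the underlying diffeomorphisms if $\frac12<s<\frac32$;
\item separates points if $s\ge\frac32$.
\end{enumerate}
\end{result*}

The Sobolev scale is not needed for this. Our main result, theorem \ref{main}, says that for every translation invariant norm in the sense of \ref{norms}, a bound $\|X\|_\infty\le C\|X\|$ is the only obstruction to vanishing distance. This appears to be new also for $\Diff^+(S^1)$. The proofs in \cite{BBHM13,BHP20,JM19} use that diffeomorphisms act boundedly on Sobolev spaces, which is false for a general norm. We replace this property by proposition \ref{imitate}: on an interval, every diffeomorphism can be imitated at arbitrarily small cost. Theorem \ref{center} then gives the three cases above for Fourier multipliers without any regularity of the symbol, and corollary \ref{bessel} gives them for $H^{s,p}$. For a general non-Hilbertian norm which dominates the supremum norm we do not decide whether the center collapses.

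Several ideas are taken from earlier work. Short paths have been built from travelling waves since \cite{MM05,BBHM13}. The commutator argument in \ref{comm} is due to Eliashberg and Polterovich \cite{EP93}; see also \cite{BIP08,BHP20}. Moving along the center by horizontal loops is the method of \cite{BBHM12}, and an unbounded cocycle collapses the center of an infinite dimensional Heisenberg group in \cite{MT21}. The key estimate in \ref{lower} is an infinitesimal form of the Hilbert-Schmidt property of the action of diffeomorphisms on $H^{1/2}$, see \cite{Seg81,NS95}.

\section{The Virasoro-Bott groups and their metrics}

\subsection{The groups}\label{groups}
Let $M$ be $\R$ or $S^1=\R/2\pi\mathbb Z$. Let $G$ be one of the groups $\Diff_c(\R)$, $\Diff_{\mathcal S}(\R)$, $\Diff^+(S^1)$, with Lie algebra $\g=C_c^\infty(\R)$, $\mathcal S(\R)$, $C^\infty(S^1)$ respectively. We use the conventions of \cite[section 2]{BBHM12}. Thus $\Vir=G\times\R$ is the Lie group with product
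\[
(\ph,\alpha)(\psi,\beta)=\big(\ph\circ\psi,\ \alpha+\beta+c(\ph,\psi)\big),\qquad
c(\ph,\psi)=\tfrac12\int\log(\ph'\circ\psi)\ud\log\psi',
\]
and unit $e=(\Id,0)$. Its Lie algebra $\g\times\R$ has the bracket
\[
[(X,a),(Y,b)]=\big(X'Y-XY',\ \omega(X,Y)\big),\qquad \omega(X,Y)=\int X'Y''\ud x .
\]
The cocycle is local. If $\ph$ is the identity on an open interval containing the support of $\psi$, then $c(\ph,\psi)=c(\psi,\ph)=0$, so any lifts of $\ph$ and $\psi$ commute. We write $[g,h]=ghg^{-1}h^{-1}$ for group elements.

\subsection{Admissible norms}\label{norms}
A norm on $\g$ is called \emph{admissible} if
\begin{itemize}
\item[(N1)] it is continuous on $\g$;
\item[(N2)] it is invariant under the translations $X\mapsto X(\cdot-h)$;
\item[(N3)] in the case $M=\R$, the functional $X\mapsto\int X\theta\ud x$ is bounded for each $\theta\in C_c^\infty(\R)$.
\end{itemize}
Condition (N3) says that convergence in norm implies convergence as distributions. On $S^1$ no such condition is imposed. There the projection onto the span of $\cos kx$ and $\sin kx$ is an integral of translations, so each Fourier coefficient is a bounded functional.

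Let $\hat X$ be the unitary Fourier transform. On $S^1$ all integrals over frequencies are to be read as sums over $\mathbb Z$. A \emph{symbol} is an even measurable function $\sigma>0$ such that $(1+\xi^2)^{-N}\sigma$ is integrable for some $N$. On $\R$ we require the same of $1/\sigma$. Then
\[
\|X\|^2=\int\sigma(\xi)|\hat X(\xi)|^2\ud\xi
\]
is admissible. On $S^1$ every admissible Hilbertian norm has this form. The $H^s$-norm has the symbol $(1+\xi^2)^s$.

\subsection{Geodesic distance and horizontal lifts}\label{dist}
By \cite[2.3]{BBHM12}, a path $(\ph(t),\alpha(t))$ in $\Vir$ has the right logarithmic derivative $(u,a)$, where
\[
u=\ph_t\circ\ph^{-1},\qquad a=\alpha_t-\frac12\int\frac{\ph_{tx}\ph_{xx}}{\ph_x^2}\ud x .
\]
Given an admissible norm, its length is $\int(\|u\|^2+a^2)^{1/2}\ud t$. The length of $\ph(t)$ in $G$ is $\int\|u\|\ud t$. In either group let $\ell(g)$ be the infimum of the lengths of piecewise smooth paths from the unit to $g$. By right invariance the geodesic distance between $g$ and $h$ is $\ell(gh^{-1})$, and
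\[
\ell(gh)\le\ell(g)+\ell(h),\qquad \ell(g^{-1})=\ell(g),\qquad \ell(\Id,b)\le|b|.
\]
Linear interpolation shows that $\ell(\ph_k)\to0$ if $\ph_k\to\Id$ in $C^\infty$ with supports in a fixed compact interval.

A path $\ph$ in $G$ has a horizontal lift, defined by $a=0$, of the same length. Hence $\ell(\ph_0)=\inf_\alpha\ell(\ph_0,\alpha)$ for $\ph_0\in G$. Along the horizontal lift $\alpha$ changes by
\[
\hol(\ph)=\frac12\iint\frac{\ph_{tx}\ph_{xx}}{\ph_x^2}\ud x\ud t .
\]
So if $\ph$ is a loop at $\Id$, then $\ell(\Id,\hol(\ph))$ is at most the length of $\ph$.

\begin{lemma}\label{nu}
For $v\in\g\times\R$ choose a smooth curve $\gamma$ in $\Vir$ with $\gamma(0)=e$ and $\gamma'(0)=v$, and put
\[
\nu(v)=\limsup_{t\downarrow0}\ell(\gamma(t))/t .
\]
Then $\nu$ is a well defined continuous seminorm with the following properties.
\begin{enumerate}
\item If $\nu=0$, then the geodesic distance on $\Vir$ vanishes.
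\item If curves $\gamma_1,\gamma_2$ through $e$ with velocities $v_1,v_2$ satisfy $\ell([\gamma_1(t),\gamma_2(t)])=0$ for small $t$, then $\nu([v_1,v_2])=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma(0)=e$ and the first $m$ derivatives of $\gamma$ vanish at $0$, then the speed of $\gamma$ is $O(t^m)$, so $\ell(\gamma(t))=O(t^{m+1})$. The case $m=1$, applied to the quotient of two curves with equal velocity, shows that $\nu$ is well defined. Products, inverses and rescalings of curves show that it is a seminorm. It is continuous since $\nu(X,a)\le\|X\|+|a|$.

If $\nu=0$ and $g(t)$ is a smooth path, then $\ell(g(t+\tau)g(t)^{-1})=o(\tau)$ as $\tau\downarrow0$. So the Lipschitz function $\ell(g(t))$ has right derivative zero everywhere and is constant. This proves (1), since $\Vir$ is connected.

For (2) let $\gamma$ have velocity $[v_1,v_2]$. The first two derivatives of the curve $[\gamma_1(t),\gamma_2(t)]\,\gamma(t^2)^{-1}$ vanish at $0$. Hence $\ell(\gamma(t^2))=O(t^3)$.
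\end{proof}

\section{Vanishing of the geodesic distance}

\begin{theorem}\label{main}
For each of the groups in \ref{groups} and each admissible norm, the following are equivalent.
\begin{enumerate}
\item The geodesic distance on $\Vir$ vanishes identically.
\item The geodesic distance on $G$ vanishes identically.
\item There is $\ph\ne\Id$ in $G$ with $\ell(\ph)=0$.
\item There is no constant $C$ with $\|X\|_\infty\le C\|X\|$ for all $X\in\g$.
\end{enumerate}
\end{theorem}

Condition (N3) cannot be omitted. The norm $\|X'\|_{L^2(\R)}$ satisfies (N1), (N2) and (4). But along any path $|\partial_t(\ph(t,x)-\ph(t,y))^{1/2}|\le\frac12\|u_x\|_{L^2}$ for $x>y$, so (3) fails.

In \ref{peaks}--\ref{comm} we assume (4). A \emph{peak} is a function $f\in C_c^\infty(M)$ with $|f|\le f(0)=1$. No control of its support, shape or derivatives will be available.

\begin{lemma}\label{peaks}
There are peaks $f_k$ with $\|f_k\|\to0$ and $f_k\to0$ almost everywhere on $[0,5]$.
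\end{lemma}

\begin{proof}
By (4) there are functions of supremum norm $1$ whose norms tend to $0$. Translating them, changing signs and, for $\g=\mathcal S(\R)$, cutting them off far out, we get peaks whose norms tend to $0$. They are bounded, so by \ref{norms} they tend to $0$ weakly in $L^2(0,5)$. By Mazur's lemma, suitable convex combinations of the tails of the sequence tend to $0$ in $L^2(0,5)$. These are again peaks, and their norms tend to $0$. Now pass to a subsequence.
\end{proof}

Let $I=(3,4)\subset M$. Let $G_I$ be the group of diffeomorphisms with compact support in $I$, and $\Vir_I$ its preimage in $\Vir$.

\begin{proposition}\label{imitate}
For every $g\in G_I$ and $\ep>0$ there is $\psi\in G$ with $\ell(\psi)<\ep$ and $\psi=g$ on $I$.
\end{proposition}

The idea is to let a wave sweep up the points of $I$ and trap them near its crest, where each point is labelled by its time of capture. A second wave, moving on a different schedule and run backwards, releases them at the prescribed places. In the estimates we exchange the roles of space and time. The peaks then depend only on the independent variable of an ordinary differential equation, and need not be differentiated.

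\begin{proof}
If $M=S^1$ we lift functions and flows to $\R$, and we regard $g$ as a diffeomorphism of $\R$ supported in $I$.

Let $r_1$ be a diffeomorphism of $\R$ with $r_1(0)=0$ such that $(r_1^{-1})'$ takes values in $(0,1]$, equals $1$ outside $[1,5]$, and is at most $\min g'$ on $I$. Put
\[
r_2=g\circ r_1,\qquad n_i=r_i'-1\quad(i=1,2).
\]
Then $n_i\ge0$ is supported in $[1,5]$, $r_i(t)=t$ for $t\le1$, and $r_1(5)=r_2(5)$. Fix a smooth $\beta:\R\to[0,1]$ with $\beta(t)=0$ for $t\le0$ and $\beta(t)=1$ for $t\ge\frac12$. Fix also $\chi\in C_c^\infty(M)$ with $\chi(y)=1-y/5$ on $[0,5]$; this is possible on $S^1$ since $5<2\pi$.

For peaks $p,f$ and $0<\eta\le\frac12$ let $q=(1-\eta)f+\eta\chi$ and
\[
u_i(t,x)=\beta(t)\,q(x-r_i(t))+n_i(t)\,p(x-r_i(t)).
\]
Let $\ph_i(t,\cdot)$ be the flow of $u_i$ with $\ph_i(0,\cdot)=\Id$, and let $\psi=\ph_2(5,\cdot)^{-1}\circ\ph_1(5,\cdot)$. By translation invariance
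\begin{equation}\label{cost}
\ell(\psi)\le C(\|p\|+\|f\|+\eta),
\end{equation}
where $C$ does not depend on $p,f,\eta$. Put $A=1-p$ and $B=1-q$. Then $B(0)=0$, and since $p$ is maximal at $0$ there is $K=K(p)$ with
\begin{equation}\label{AB}
0\le A(y)\le\min(2,Ky^2),\qquad \eta y/5\le B(y)\le2\qquad(0\le y\le5).
\end{equation}
Define
\[
W_i(t,y)=1-\beta(t)+\beta(t)B(y)+n_i(t)A(y),\qquad \Theta(y)=\int_y^5\frac{\mathrm dz}{B(z)},
\]
and
\[
F_i(y,t)=
\begin{cases}
\dfrac1{B(y)}-\dfrac1{W_i(t,y)},&1\le y\le5,\\[3mm]
\dfrac{A(y)}{B(y)^2}\cdot\dfrac{n_i(t)}{1+n_i(t)A(y)/B(y)},&0<y<1.
\end{cases}
\]
The second expression is $1/B-1/W_i$ with $\beta$ replaced by $1$. By \eqref{AB}, $F_i$ and all its $t$-derivatives are bounded. For $x\in[2,5]$ we solve
\begin{equation}\label{ode}
\frac{\mathrm d\zeta}{\mathrm dy}=F_i\big(y,\zeta+\Theta(y)\big),\qquad\zeta(5)=x-5,
\end{equation}
down to $y=0$, and we put $Z_i(x)=\zeta(0)$. We write $Z_i[p,q]$ to show the dependence on the data.

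\smallskip\noindent{\bf Claim 1.} If $x,\tilde x\in[2,5]$ and $Z_1(x)=Z_2(\tilde x)$, then $\psi(x)=\tilde x$.

The position $y(t)=\ph_i(t,x)-r_i(t)$ relative to the wave satisfies $\dot y=-W_i(t,y)$. For $t\le0$ we have $y=x-t$, so $y=5$ at time $x-5$. On $0\le y\le5$ we have $W_i\ge\eta y/5$, and also $W_i\le2$ as long as $t\le\frac12$. Hence $y(\frac12)\ge1$. For $t\ge\frac12$ we have $W_i(t,0)=0$, so $y$ stays positive. Thus $y$ decreases from $5$ to $0$ with negative derivative as $t$ runs through $[x-5,\infty)$, and $\beta(t)=1$ whenever $y(t)<1$.

We may therefore use $y$ as the independent variable. Since $\mathrm dt/\mathrm dy=-1/W_i$ and $\Theta'=-1/B$, the function $\zeta=t-\Theta(y)$ solves \eqref{ode}. For $t\ge5$ we have $W_i=B$, so $\zeta$ is constant there. Hence
\[
Z_i(x)=5-\Theta\big(\ph_i(5,x)-r_i(5)\big).
\]
Claim 1 follows, because $\Theta$ is injective and $r_1(5)=r_2(5)$.

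\smallskip\noindent{\bf Claim 2.} There is a sequence of triples $(p,f,\eta)$ along which $\|p\|+\|f\|+\eta\to0$ and $Z_i\to r_i^{-1}-5$ in $C^\infty([2,5])$ for $i=1,2$.

We use the following stability property. Consider equations $\mathrm d\zeta/\mathrm dy=H_k(y,\zeta)$ on $[0,5]$, with $H_k$ measurable in $y$ and smooth in $\zeta$. Suppose that $\sup_{k,y,\zeta}|\partial_\zeta^jH_k|<\infty$ for each $j\ge0$, and that $H_k(y,\cdot)\to H(y,\cdot)$ pointwise for almost every $y$. Then the maps $\zeta(5)\mapsto\zeta(0)$ converge to the one for $H$, in $C^\infty$ on compact sets. Indeed, they converge pointwise by Gronwall's inequality and dominated convergence. Gronwall's inequality for the variational equations bounds each of their derivatives uniformly, and the Arzel\`a-Ascoli theorem applies.

Equation \eqref{ode} also makes sense for $q=\eta\chi$ and for $p=q=0$, and we use it to define $Z_i[p,q]$ in these cases. Let $f_k$ be as in \ref{peaks}.

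First fix $p$ and $\eta$, and let $f=f_k$. By \eqref{AB}, independently of $k$,
\[
B,\,W_i\ge\frac\eta5\quad\text{for }1\le y\le5,\qquad
\frac A{B^2}\le\frac{25K}{\eta^2},\quad\frac AB\le\frac{5K}\eta\quad\text{for }0<y<1 .
\]
So $F_i$ and each of its $t$-derivatives are bounded uniformly in $k$. Moreover $B\to1-\eta\chi$ almost everywhere, and $\Theta(y)$ converges to the corresponding integral for each $y>0$, by dominated convergence. Therefore
\[
Z_i[p,(1-\eta)f_k+\eta\chi]\to Z_i[p,\eta\chi].
\]

Next let $p=f_k$ and $q=\chi/k$ with $k\ge2$. Now $B,W_i\ge\frac12$ and $0\le A\le2$, so the bounds are again uniform. Since $A,B\to1$ almost everywhere,
\[
Z_i[f_k,\chi/k]\to Z_i[0,0].
\]

For $p=q=0$ we have $F_i=1-1/r_i'(t)$ and $\Theta(y)=5-y$. The solution of \eqref{ode} is then $\zeta(y)=r_i^{-1}(x-y)-5+y$, so $Z_i[0,0]=r_i^{-1}-5$. A diagonal sequence proves claim 2.

\smallskip
Let $\psi_k$ be the diffeomorphisms belonging to this sequence. By \eqref{cost}, $\ell(\psi_k)\to0$. The limits $r_i^{-1}-5$ have positive derivative, and $r_2\circ r_1^{-1}=g$ preserves $I'=[\frac52,\frac92]\subset(2,5)$. So for large $k$ claim 1 gives $\psi_k=Z_2^{-1}\circ Z_1$ on $I'$, and $\psi_k\to g$ in $C^\infty(I')$.

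It remains to remove the error. Let $\rho$ be smooth, supported in the interior of $I'$, and equal to $1$ near $\bar I$. The maps $b_k=\Id+\rho\cdot(g^{-1}\circ\psi_k-\Id)$ tend to $\Id$ in $C^\infty$. For large $k$ they are diffeomorphisms with $b_k^{-1}(I)\subset\{\rho=1\}$. Then $\psi_k\circ b_k^{-1}=g$ on $I$, and $\ell(\psi_k\circ b_k^{-1})\le\ell(\psi_k)+\ell(b_k)\to0$.
\end{proof}

\begin{lemma}\label{comm}
For all $g_1,g_2\in\Vir_I$ we have $\ell([g_1,g_2])=0$.
\end{lemma}

\begin{proof}
We first show that $\ell$ is conjugation invariant on $\Vir_I$. Let $g,h\in\Vir_I$ and $\ep>0$. By \ref{imitate} and a horizontal lift there is $\tilde g\in\Vir$ with $\ell(\tilde g)<\ep$ such that $g^{-1}\tilde g$ acts as the identity on $I$. By \ref{groups}, $g^{-1}\tilde g$ commutes with $h$. Therefore
\[
\ell(ghg^{-1})=\ell(\tilde gh\tilde g^{-1})\le\ell(h)+2\ep .
\]
As $g,h,\ep$ are arbitrary, the invariance follows. It implies $\ell([g,h])\le2\min(\ell(g),\ell(h))$ on $\Vir_I$.

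Let $J\subset I$ be a compact interval containing the supports of $g_1$ and $g_2$. Choose a non-central $h\in\Vir_I$ with $\ell(h)<\ep$. It moves some compact subinterval of $I$ off itself. Since $G_I$ acts transitively on such intervals, we may assume after a conjugation that $h(J)\cap J=\emptyset$. Then $[g_1,h]=g_1k$, where $k=hg_1^{-1}h^{-1}$ is supported in $h(J)$ and so commutes with $g_2$. Hence $[g_1,g_2]=[[g_1,h],g_2]$, and $\ell([g_1,g_2])\le4\ep$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. If $\|X\|_\infty\le C\|X\|$, then a path of length $L$ moves no point of $M$ by more than $CL$. So (3) implies (4).

Assume (4). By \ref{comm} and \ref{nu}, $\nu$ vanishes on all brackets of elements of $C_c^\infty(I)\times\R$. Given $Y\in C_c^\infty(I)$, choose $E,D\in C_c^\infty(I)$ with $E=1$ and $D=x$ near the support of $Y$. Then
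\[
[(D,0),(Y,0)]-[(E,0),(xY,0)]=(2Y,0),
\]
so $\nu(Y,0)=0$. Now take $X,Y\in C_c^\infty(I)$ with $\omega(X,Y)\ne0$. Since $\nu$ vanishes on their bracket and on $(X'Y-XY',0)$, we get $\nu(0,1)=0$.

Conjugation by a translation is an isometric automorphism of $\Vir$, so $I$ may be replaced by any of its translates. A partition of unity gives $\nu=0$ on $C_c^\infty(M)\times\R$. This space is dense in $\g\times\R$, so $\nu=0$, and \ref{nu} yields (1).
\end{proof}

\section{The geodesic distance along the center}

\begin{theorem}\label{center}
Let the norm have the symbol $\sigma$, and put $\kappa=\operatorname{ess\,sup}|\xi|^3/\sigma(\xi)$.
\begin{enumerate}
\item If $\int\mathrm d\xi/\sigma=\infty$, the geodesic distance on $\Vir$ vanishes identically.
\item If $\int\mathrm d\xi/\sigma<\infty$ and $\kappa=\infty$, then $\ell(\ph,\alpha)=\ell(\ph)$ for all $(\ph,\alpha)\in\Vir$, and this is zero only for $\ph=\Id$.
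\item If $\kappa<\infty$, the geodesic distance on $\Vir$ separates points. Moreover, $\ell(\Id,b)=|b|$ for $|b|\le\min(\kappa^{-1},\kappa^{-1/2})$.
\end{enumerate}
\end{theorem}

The symbol $(1+\xi^2)^s$ gives the result stated in the introduction. We say that \emph{the center collapses} if $\ell(\Id,b)=0$ for all $b$. In that case $\ell(\ph,\alpha)$ does not depend on $\alpha$, so it equals $\ell(\ph)$ by \ref{dist}. The next two lemmas hold for all admissible norms.

\begin{lemma}\label{circle}
Let $M=S^1$. If $\liminf_{k\to\infty}k^{-3/2}\|\cos kx\|=0$, then the center collapses.
\end{lemma}

\begin{proof}
Let $\rho>0$, and define $\lambda\in(0,1)$ by $(1-\lambda^2)^{-1/2}=1+\rho$. Let $\ph$ be the flow of $\lambda\cos k(x-t)$, and put $w(y)=1-\lambda\cos ky$. Then $y=\ph(t,x)-t$ satisfies $\dot y=-w(y)$. In the time
\[
T=\int_0^{2\pi/k}\frac{\mathrm dy}{w}=\frac{2\pi(1+\rho)}k
\]
every $y$ decreases by $2\pi/k$. So $\ph(T,\cdot)$ is the rotation by $2\pi\rho/k$. We close the path by rotating back, which does not contribute to $\hol$. The resulting loop has length
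\[
\frac{2\pi}k\Big(\sqrt{\rho^2+2\rho}\ \|\cos kx\|+\rho\|1\|\Big).
\]
From $\ph_x=w(y)/w(x)$ we get $\ph_{tx}/\ph_x=-w'(y)$ and $\ph_{xx}/\ph_x=(w'(y)-w'(x))/w(x)$. Since $\int_0^Tw'(y)\ud t=0$,
\[
\hol(\ph)=-\frac12\int_0^{2\pi}\frac{\mathrm dx}{w}\int_0^{2\pi/k}\frac{w'^2}{w}\ud y
=-\frac12\cdot2\pi(1+\rho)\cdot\frac{2\pi k\rho}{1+\rho}=-2\pi^2k\rho .
\]
For fixed $b>0$ take $\rho=b/(2\pi^2k)$. Then $\ell(\Id,\pm b)=O(k^{-3/2}\|\cos kx\|+k^{-2})$.
\end{proof}

\begin{lemma}\label{line}
Let $M=\R$. Suppose that for some $p\ge2$, all $N$ and all $X\in C_c^\infty(\R)$,
\begin{equation}\label{far}
\limsup_{h\to\infty}\Big\|\sum_{j=1}^NX(\cdot-jh)\Big\|\le N^{1/p}\|X\|.
\end{equation}
If $p>2$, or if $\omega$ is unbounded on $C_c^\infty(\R)$, then the center collapses.
\end{lemma}

\begin{proof}
For $X,Y\in C_c^\infty(\R)$ and small $\lambda>0$ consider the loop
\begin{equation}\label{loop}
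\ph(t,\cdot)=\Id+\lambda\big((\cos t-1)X+\sin t\,Y\big),\qquad0\le t\le2\pi .
\end{equation}
Its length is at most $2\pi\lambda(\|X\|+\|Y\|)+O(\lambda^2)$, and
\[
\hol(\ph)=\frac{\lambda^2}2\int_0^{2\pi}(\cos t-1)\,\omega(X,Y)\ud t+O(\lambda^3)=-\pi\lambda^2\omega(X,Y)+O(\lambda^3).
\]
Run $N$ disjointly supported translates of this loop, spaced by $h$, at the same time. This multiplies $\hol$ by $N$. As $h\to\infty$, it multiplies the length by at most $N^{1/p}$, by \eqref{far} and Fatou's lemma. With $\lambda=N^{-1/2}$ and $N\to\infty$ we obtain
\[
\ell\big(\Id,\pi\omega(X,Y)\big)\le2\pi(\|X\|+\|Y\|)\lim_{N\to\infty}N^{1/p-1/2}.
\]
For $p>2$ the right hand side is zero. If $\omega$ is unbounded, then $\omega(X,Y)$ takes any given value with $\|X\|+\|Y\|$ arbitrarily small.
\end{proof}

For the lower bound we use the seminorms $[X]_s^2=\int|\xi|^{2s}|\hat X|^2\ud\xi$.

\begin{proposition}\label{lower}
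Let $\ph$ be a path in $G$ starting at $\Id$, let $u=\ph_t\circ\ph^{-1}$, and let $\Lambda=\int[u]_{3/2}\ud t$. Then
\[
|\hol(\ph)|\le\tfrac12(e^\Lambda-1-\Lambda).
\]
\end{proposition}

\begin{proof}
The function $h=(\log\ph_x)\circ\ph^{-1}$ vanishes at $t=0$ and satisfies $h_t+uh_x=u_x$. A change of variables gives
\begin{equation}\label{holbound}
\Big|\int\frac{\ph_{tx}\ph_{xx}}{\ph_x^2}\ud x\Big|=\Big|\int u_xh_x\ud x\Big|\le[u]_{3/2}[h]_{1/2}.
\end{equation}
Let $|D|$ be the Fourier multiplier $|\xi|$, and let $v$ be the positive frequency part of $h_x$. Then $h_x=v+\bar v$ and $|D|h=-i(v-\bar v)$, so $h_x|D|h=2\operatorname{Im}(v^2)$. By the Cauchy-Schwarz inequality,
\begin{align*}
\sqrt{2\pi}\,\Big|\int uv^2\ud x\Big|
&\le\iint_{\xi,\tau>0}\xi\tau\,|\hat u(\xi+\tau)\,\hat h(\xi)\,\hat h(\tau)|\ud\xi\ud\tau\\
&\le\Big(\iint_{\xi,\tau>0}\xi\tau\,|\hat u(\xi+\tau)|^2\ud\xi\ud\tau\Big)^{1/2}\cdot\tfrac12[h]_{1/2}^2
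\le\tfrac12[u]_{3/2}[h]_{1/2}^2 .
\end{align*}
The last step uses $\int_0^\mu\xi(\mu-\xi)\ud\xi\le\mu^3/6$, which holds for sums too. Therefore
\[
\tfrac12\partial_t[h]_{1/2}^2=\int(u_x-uh_x)\,|D|h\ud x\le[u]_{3/2}\big([h]_{1/2}+[h]_{1/2}^2\big).
\]
With $\Lambda(t)=\int_0^t[u]_{3/2}$, Gronwall's inequality gives $[h(t)]_{1/2}\le e^{\Lambda(t)}-1$. Insert this into \eqref{holbound} and integrate over $t$.
\end{proof}

\begin{proof}[Proof of theorem \ref{center}]
If $\int\mathrm d\xi/\sigma<\infty$, then $\|X\|_\infty\le C\|X\|$ by the Cauchy-Schwarz inequality. Conversely, this bound and the Riesz representation theorem give $m\in L^2(\sigma\ud\xi)$ with $\int\hat X\ud\xi=\int\hat Xm\sigma\ud\xi$ for all $X\in\g$. Then $m=1/\sigma$, so $\int\mathrm d\xi/\sigma<\infty$. Theorem \ref{main} now proves (1). It also shows that the distance on $G$ separates points in cases (2) and (3), since $\kappa<\infty$ implies $\int\mathrm d\xi/\sigma<\infty$.

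For (2) we have to show that the center collapses if $\kappa=\infty$. On $S^1$ this is \ref{circle}, since $\|\cos kx\|^2=\pi\sigma(k)$. On $\R$, the inner product of $X$ and $X(\cdot-h)$ tends to $0$ as $h\to\infty$ by the Riemann-Lebesgue lemma. So \eqref{far} holds with $p=2$. Given $R$, choose a bounded symmetric set $S$ of positive measure on which $|\xi|^3\ge R\sigma$. For $\hat X=1_S$ and $\hat Y=i\operatorname{sgn}(\xi)1_S$ we have
\[
|\omega(X,Y)|=\int_S|\xi|^3\ud\xi\ge R\,\|X\|\,\|Y\|.
\]
Approximating $\hat X$ and $\hat Y$ in $L^2((\sigma+|\xi|^3)\ud\xi)$ shows that $\omega$ is unbounded on $C_c^\infty(\R)$, and \ref{line} applies.

For (3) consider a path from $e$ to $(\Id,b)$ with right logarithmic derivative $(u,a)$. Put $L=\int\|u\|\ud t$ and $P=\int|a|\ud t$. The length of the path is at least $(L^2+P^2)^{1/2}$. Since $b=\int a\ud t+\hol(\ph)$ and $[u]_{3/2}\le\sqrt\kappa\,\|u\|$, proposition \ref{lower} gives
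\[
|b|\le P+\tfrac12\big(e^{\sqrt\kappa L}-1-\sqrt\kappa L\big).
\]
Hence $\ell(\Id,b)>0$ for $b\ne0$. Finally let $|b|\le\min(\kappa^{-1},\kappa^{-1/2})$. If $L\ge|b|$, the length is at least $|b|$. Otherwise $\sqrt\kappa L\le1$, so $P\ge|b|-\kappa L^2/2$ and
\[
L^2+P^2\ge L^2+2|b|P-b^2\ge b^2+(1-\kappa|b|)L^2\ge b^2 .
\]
Thus $\ell(\Id,b)=|b|$.
\end{proof}

\begin{corollary}\label{bessel}
Let $\|X\|=\|(1-\partial_x^2)^{s/2}X\|_{L^p}$ with $s\ge0$ and $1<p<\infty$. The geodesic distance on $\Vir$ vanishes identically if and only if $s\le1/p$. It separates points if and only if
\[
p\le2\ \text{ and }\ s\ge1+\tfrac1p,\qquad\text{or}\qquad p>2,\ M=S^1\ \text{ and }\ s\ge\tfrac32 .
\]
In all other cases it equals the non-degenerate distance between the projections to $G$.
\end{corollary}

\begin{proof}
We use the Sobolev embeddings \cite{Tri83}: $H^{s,p}\subset L^\infty$ exactly for $s>1/p$, and $H^{s,p}\subset H^{3/2}$ in the two displayed cases. The first statement now follows from \ref{main}. In the displayed cases the distance separates points, by comparison with the $H^{3/2}$-metric. It remains to collapse the center in all other cases.

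Let $s<1+1/p$. Take a loop \eqref{loop} supported in $(0,1)\subset M$ with $\omega(X,Y)\ne0$, and conjugate it by $x\mapsto\ep x$. This preserves $\hol$ and replaces the velocity by $\ep u(t,x/\ep)$, whose norm is $O(\ep^{1+1/p-s})$. As $\lambda$ varies, the values of $\hol$ fill an interval, and an interval generates $\R$. So the center collapses.

If $M=S^1$ and $s<\frac32$, then \ref{circle} applies. If $M=\R$ and $p>2$, then \ref{line} applies: \eqref{far} holds because far apart translates of an $L^p$-function are asymptotically disjoint.
\end{proof}

\end{document}
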